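\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{q}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ibar}{\mathbf{i}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ass}{Ass}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Symbolic Powers and Secant Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I \subset \field[x_0,\ldots,x_n]$ be a homogeneous radical ideal or a fat points ideal, let $e$ be its big-height, and let $\mm=(x_0,\ldots,x_n)$. The Harbourne-Huneke conjecture predicts that $I^{(s)} \subseteq \mm^{s-r}I^r$ when $s=er$. We prove this containment for all $s \geq 4er$, over any perfect field whose characteristic is zero or at least $4e$. The exponent of $\mm$ is optimal, and the range of $s$ is optimal up to the factor $4$. In particular, $I^{(rn)} \subseteq \mm^{r(n-1)}I^r$ for every variety of codimension at most $n/4$ in $\PP^n$. We also obtain the optimal exponent of $\mm$ with $I^r$ replaced by a regular power of a symbolic power. The proofs produce equations of low degree for the secant varieties of $V(I)$ and then polarize them.
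\end{abstract}

\maketitle

\section{Introduction}

A form which vanishes to high order along a variety can be written in terms of products of equations of that variety. This paper is about how small the degrees of those equations can be taken. Let $R=\field[\PP^n]=\field[x_0,\ldots,x_n]$, let $\mm=(x_0,\ldots,x_n)$, and let $0\neq I\subset R$ be a homogeneous ideal. Its \emph{$s$-th symbolic power} is
$$I^{(s)} = R\cap\bigcap_{P\in\ass(I)} I^sR_P,$$
and its \emph{big-height} $e$ is the largest height of an associated prime. By Ein-Lazarsfeld-Smith \cite{ELS} and Hochster-Huneke \cite{HoHu}, we have $I^{(s)}\subseteq I^r$ whenever $s\geq er$. Bocci and Harbourne \cite{BH} showed that the coefficient $e$ cannot be lowered uniformly. Harbourne and Huneke asked how deep inside $I^r$ the symbolic power lies.

\begin{q}[{\cite[Question 1.3]{HaHu}}]\label{q:main}
For which $s$, $r$ and $j$ is $I^{(s)}\subseteq \mm^jI^r$?
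\end{q}

Ideals generated by linear forms show that $j=s-r$ is the most one can ask for. Harbourne and Huneke conjectured that fat points attain this value already at $s=er$. Cooper, Embree, H\`a and Hoefel \cite[Theorem 4.2]{CEHH} showed that square-free monomial ideals do. Their theorem can be written as
\begin{equation}\label{eq:goal}
I^{(s)}\subseteq \mm^{s-tm}(I^{(m)})^t
\end{equation}
for all positive integers $m,t$ and all $s\geq t(m+e-1)-e+1$. Containments with the optimal exponent of $\mm$ have since been found for other special families, including star configurations, generic determinantal ideals and general points (see \cite{BGHN,Ma}).

For arbitrary radical ideals, the closest earlier result is due to Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM}. They prove $I^{(t(m+e-1))}\subseteq\mm^t(I^{(m)})^t$ for $e\geq2$ in characteristic zero, which settles big-height two. Together with Euler's formula, this answers Question~\ref{q:main} with $j=s-(e-1)r$. That is less than $s-r$ by $(e-2)r$, however large $s$ is. The numerical consequences of the Harbourne-Huneke conjectures, namely the inequalities of Chudnovsky and Demailly for points, were recently proved by H\`a and Sivakumar \cite{HS}; see also \cite{DH,PS}. Those inequalities produce one form of low degree in $I$, whereas a containment requires enough such forms to express every element of $I^{(s)}$.

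We obtain the optimal exponent for all radical ideals and all fat points, in a range which is linear in $e$. Our main result is Theorem~\ref{thm:main}:

\begin{thm}\label{thm:introA}
Let $I\subset R$ be a homogeneous radical ideal or a fat points ideal, with big-height $e$. Suppose that $\field$ is perfect and that $\chr\field=0$ or $\chr\field\geq4e$. Then
$$I^{(s)}\subseteq\mm^{s-r}I^r\qquad\text{for all } r\geq1 \text{ and } s\geq 4er.$$
\end{thm}

This answers Question~\ref{q:main} for these classes of ideals when $s\geq4er$. Taking $s=4er$ gives the Harbourne-Huneke containment with $4e$ in place of $e$. We do not prove the conjecture itself, which would require removing the factor $4$. Since even $I^{(s)}\subseteq I^r$ can fail with $s/r$ arbitrarily close to $e$, this factor is all the room that is left.

The full containment \eqref{eq:goal} also extends to radical ideals (Theorem~\ref{thm:general}):

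\begin{thm}\label{thm:introB}
Let $I\subset R$ be a homogeneous radical ideal with big-height $e$, where $\field$ is perfect. Then $I^{(s)}\subseteq\mm^{s-tm}(I^{(m)})^t$ for all $m,t\geq1$ and $s\geq t(m-1+\theta)$, in each of the following cases:
\begin{enumerate}
\item $\theta=e(e+1)$;
\item $\theta=2e(1+\sqrt m\,)$, and $\chr\field=0$ or $\chr\field\geq\theta$.
\end{enumerate}
\end{thm}

The proofs in \cite{ELS,HoHu,BHM} attach to $F\in I^{(s)}$ an ideal $J$ which behaves like a root of $F$, and then show that $J\subseteq I$. The new step here is to show that a suitable root $J$ lies in the ideal of a higher \emph{secant variety} of $V(I)$. An equation of degree $bg$ of the $b$-th secant variety is a combination of equations of $V(I)$ of degree at most $g$. Passing through the secant variety therefore divides the degree bound for $J$ by $b$.

Section~\ref{sec:conj} recalls the conjectures. Section~\ref{sec:joins} contains the facts about joins and secant varieties, and Section~\ref{sec:roots} constructs the ideals $J$. We combine them in Section~\ref{sec:main}, which ends with examples showing that the theorems fail for arbitrary primary ideals and over imperfect fields. In Section~\ref{sec:cor} we deduce the conjectured containments in $\PP^n$ for varieties of small codimension and for points with small linear span. We also give a Chudnovsky-type bound in which the form of low degree can be required not to vanish at a given point.

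\section{The Conjectures}\label{sec:conj}

The following statements were proposed in \cite{HaHu}. In each of them the exponent of $\mm$ is the one appearing in \eqref{eq:goal}.

\begin{conj}[{\cite[Conjecture 2.1]{HaHu}}]\label{conj:1}
If $I\subset\field[\PP^n]$ is a fat points ideal, then $I^{(rn)}\subseteq\mm^{r(n-1)}I^r$ for all $r\geq1$.
\end{conj}

\begin{conj}[{\cite[Conjecture 4.1.5]{HaHu}}]\label{conj:2}
If $I\subset\field[\PP^n]$ is a radical ideal of points, then $I^{(rn-n+1)}\subseteq\mm^{(r-1)(n-1)}I^r$ for all $r\geq1$.
\end{conj}

\begin{conj}[{\cite[Question 4.2.3]{HaHu}}]\label{conj:3}
If $I\subset\field[\PP^n]$ is a radical ideal of points, then $I^{(t(m+n-1))}\subseteq\mm^{t(n-1)}(I^{(m)})^t$ for all $m,t\geq1$.
\end{conj}

Conjecture~\ref{conj:2} fails for some special configurations \cite{DST}. For ideals of higher-dimensional schemes one can either keep $n$ or replace it by the big-height, as in \cite{CEHH} and \cite[Question 3.1]{BGHN}. It is convenient to treat fat points and radical ideals together.

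\begin{defn}
A \emph{fat ideal} is an ideal $I=P_1^{(m_1)}\cap\cdots\cap P_\ell^{(m_\ell)}$, where the $m_i$ are positive integers and the $P_i$ are pairwise incomparable homogeneous primes different from $0$ and $\mm$.
\end{defn}

For such an ideal, $I^{(s)}=P_1^{(sm_1)}\cap\cdots\cap P_\ell^{(sm_\ell)}$. Every nonzero proper homogeneous radical ideal is fat except for $\mm$, and \eqref{eq:goal} is trivial for $I=\mm$. We exclude this case from now on. We write $I_{\leq g}$ for the ideal generated by the forms in $I$ of degree at most $g$.

\begin{rem}
Let $\field$ be perfect and let $\overline R=R\otimes_\field\overline\field$. For a prime $P\subset R$, the ideal $P\overline R$ is radical, its minimal primes have the same height as $P$, and $P^{(j)}\overline R=(P\overline R)^{(j)}$. So a fat ideal extends to a fat ideal of the same big-height, compatibly with symbolic powers and with the formation of $I_{\leq g}$. Containments descend by faithful flatness. We therefore assume that $\field$ is algebraically closed in the rest of the paper, apart from Example~\ref{ex:imperfect}.
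\end{rem}

\section{Equations of Joins}\label{sec:joins}

In this section we fix a fat ideal $I=\bigcap_i P_i^{(m_i)}$ with big-height $e$. We work in the vector space $V=\field^{n+1}$, and we let $Z_i\subset V$ be the cone defined by $P_i$.

Let $\ord_zF$ denote the order of vanishing of $F\in R$ at $z\in V$. For an irreducible closed set $W\subseteq V$ with prime ideal $P$, put $\ord_WF=\min_{z\in W}\ord_zF$. The Zariski-Nagata theorem says that $F\in P^{(j)}$ if and only if $\ord_WF\geq j$ (see \cite[Section 2]{DDGHN}).

For a sequence of indices $\ibar=(i_1,\ldots,i_b)$, with repetitions allowed, the \emph{join} $W_\ibar$ is the closure of
$$\{z_1+\cdots+z_b \mid z_\nu\in Z_{i_\nu}\}.$$
It is an irreducible cone. It contains $Z_{i_1}$, so its codimension is at most $e$. The union of the joins of length $b$ is the cone over the $b$-th secant variety of $V(I)$. The first two lemmas are classical.

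\begin{lemma}\label{lem:join}
Let $F\neq0$ be a form of degree $d$ with $\ord_{Z_i}F\geq d-\lambda_i$ for all $i$. Then
$$\ord_{W_\ibar}F\geq d-(\lambda_{i_1}+\cdots+\lambda_{i_b}).$$
\end{lemma}

\begin{proof}
Write $F(z+y)=\sum_kF_k(z,y)$, where $F_k$ has degree $d-k$ in $z$ and degree $k$ in $y$. Then $F(Tz+y)=\sum_kT^{d-k}F_k(z,y)$. So for fixed $z\in V$, the degree in $T$ of $F(Tz+y)\in\field[y][T]$ is $d-\ord_zF$.

Now take $z_\nu\in Z_{i_\nu}$. The polynomial $F(T_1z_1+\cdots+T_bz_b+y)$ has degree at most $\lambda_{i_\nu}$ in $T_\nu$ for each $\nu$. Setting $T_1=\cdots=T_b=T$ gives $d-\ord_{z_1+\cdots+z_b}F\leq\sum_\nu\lambda_{i_\nu}$. The bound passes to the closure because the order of vanishing is upper semicontinuous.
\end{proof}

\begin{lemma}\label{lem:nondeg}
Suppose that $I$ is radical and contains no nonzero linear form. If $0\neq F\in I^{(s)}$ is a form of degree $d$, then $s\leq e(d-s)$.
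\end{lemma}

\begin{proof}
If a join $W$ satisfies $W+Z_i\subseteq W$ for all $i$, then it contains the linear span of the $Z_i$, which is $V$. Hence any join other than $V$ can be made to grow in dimension by appending one index. Starting from $Z_1$, we find a sequence $\ibar$ of length $e+1$ with $W_\ibar=V$. Since $\ord_VF=0$, Lemma~\ref{lem:join} gives $d\leq(e+1)(d-s)$.
\end{proof}

The next result leads from the joins back to $I$. Its proof is by polarization, a standard tool in the study of secant ideals (see Sidman-Sullivant \cite{SS}). When $I$ is radical and $g=1$, it gives the familiar fact that the $b$-th secant variety of a nondegenerate variety has no equations of degree at most $b$.

We call a pair of positive integers $(b,g)$ \emph{admissible} if $\chr\field=0$, or $\chr\field>bg$, or $b=1$.

\begin{prop}\label{prop:polar}
Let $(b,g)$ be admissible and let $G$ be a form of degree at most $bg$. Suppose that
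$$\ord_{W_\ibar}G>\sum_{\nu=1}^b(m_{i_\nu}-1)$$
for every sequence $\ibar$ of length $b$. Then $G\in I_{\leq g}$.
\end{prop}

\begin{proof}
Write $\deg G=g_1+\cdots+g_b$ with $0\leq g_\nu\leq g$. Let $y_1,\ldots,y_b$ be vectors of $n+1$ variables each, and let
$$\widetilde G\in R_{g_1}\otimes\cdots\otimes R_{g_b}$$
be the component of $G(y_1+\cdots+y_b)$ which has degree $g_\nu$ in $y_\nu$ for every $\nu$.

For $z\in V$ and $\beta\in\mathbb N^{n+1}$, let $\phi_{z,\beta}(H)$ be the coefficient of $u^\beta$ in $H(z+u)$. By the Zariski-Nagata theorem, $I_k$ is the common kernel in $R_k$ of the functionals $\phi_{z,\beta}$ with $z\in Z_i$ and $|\beta|\leq m_i-1$ for some $i$. So these functionals span the dual of $(R/I)_k$.

Choose $b$ of them, say $\phi_{z_\nu,\beta_\nu}$ with $z_\nu\in Z_{i_\nu}$ and $|\beta_\nu|\leq m_{i_\nu}-1$. The value of their tensor product on $\widetilde G$ is the coefficient of $\prod_\nu T_\nu^{g_\nu}u_\nu^{\beta_\nu}$ in
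$$G\Big(\sum_{\nu}T_\nu z_\nu+\sum_\nu T_\nu u_\nu\Big).$$
For all values of the scalars $T_\nu$, the point $\sum_\nu T_\nu z_\nu$ lies in $W_\ibar$. By hypothesis, every term of the displayed polynomial then has total degree greater than $\sum_\nu(m_{i_\nu}-1)$ in $u_1,\ldots,u_b$. So the coefficient in question is zero.

It follows that $\widetilde G$ maps to zero in $(R/I)_{g_1}\otimes\cdots\otimes(R/I)_{g_b}$. In other words,
$$\widetilde G\in\sum_{\nu=1}^b R_{g_1}\otimes\cdots\otimes I_{g_\nu}\otimes\cdots\otimes R_{g_b}.$$
Substituting $y_1=\cdots=y_b=(x_0,\ldots,x_n)$ gives
$$\binom{\deg G}{g_1,\ldots,g_b}\,G\in I_{\leq g}.$$
The multinomial coefficient is nonzero in $\field$ because $(b,g)$ is admissible.
\end{proof}

\section{Approximate Roots of a Form}\label{sec:roots}

We need an ideal which plays the role of a fractional power $F^c$. In characteristic zero we take a multiplier ideal, following \cite{ELS}. The use of a vanishing theorem to bound degrees in this setting goes back to Esnault-Viehweg \cite{EV}, and it is applied to containments in \cite{BHM}. In positive characteristic we take a Frobenius root, following \cite{HoHu,BMS}. Nothing in this section is new, but we include the argument for the exact statement that we use.

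\begin{prop}\label{prop:root}
Let $F\neq0$ be a form of degree $d$ and let $c>0$ be rational. There is a homogeneous ideal $J\subseteq R$ with the following properties.
\begin{enumerate}
\item $F\in J^r$ for every positive integer $r$ with $cr\leq1$.
\item $J$ is generated in degrees at most $cd$.
\item Let $W\subseteq V$ be irreducible and closed of codimension $h$, and let $j\geq1$ be an integer. If $c\ord_WF>j+h-1$, then $\ord_WG\geq j$ for all $G\in J$.
\end{enumerate}
\end{prop}

\begin{proof}
The hypothesis of (3) cannot hold when $W=V$, so we may assume $h\geq1$ there.

Suppose first that $\chr\field=0$. By the Lefschetz principle we may use the results of \cite{La}. Let $J=\JJ(F^c)$ be the multiplier ideal on the affine space $V$. The subadditivity theorem (\cite{DEL}, \cite[Theorem 9.5.20]{La}) states that $\JJ(F^{c+c'})\subseteq\JJ(F^c)\JJ(F^{c'})$. Hence
$$(F)=\JJ(F)\subseteq\JJ(F^{cr})\subseteq J^r,$$
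which is (1). Property (3) is \cite[Example 9.3.5]{La}: the blow-up of $W$ at its generic point has discrepancy $h-1$, so $\ord_WG\geq\lfloor c\ord_WF\rfloor-h+1$ for $G\in J$.

For (2), let $D\subset\PP^n$ be the divisor of $F$, let $\JJ(cD)\subseteq\mathcal O_{\PP^n}$ be the multiplier ideal sheaf of $cD$, and put $\delta=\lfloor cd\rfloor$. Let $\pi\colon X\to\PP^n$ be a log resolution of $D$, and let $Y$ be the total space of $\pi^*\mathcal O(-1)$, with zero section $E$. Then $Y\to V$ is a log resolution of $F$ which is equivariant for scaling. The divisor of $F$ on $Y$ is $dE$ plus the pullback of $\pi^*D$, and $K_{Y/V}$ is $nE$ plus the pullback of $K_{X/\PP^n}$. A form of degree $k$ has order $k$ along $E$. Thus $J$ is homogeneous, and
$$J_k=H^0(\PP^n,\JJ(cD)(k))\quad\text{for } k\geq\delta-n.$$
Nadel's theorem \cite[Theorem 9.4.8]{La} gives $H^i(\PP^n,\JJ(cD)(k))=0$ for $i>0$ and $k+n+1>cd$, that is, for $k\geq\delta-n$. So $\JJ(cD)$ is $\delta$-regular. By Mumford's theorem \cite[Theorem 1.8.3]{La}, we have $J_{k+1}=R_1J_k$ for all $k\geq\delta$.

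Now suppose that $\chr\field=p>0$. Let $q$ be a power of $p$ and put $a=\lfloor cq\rfloor$. We take $q$ so large that
\begin{equation}\label{eq:q}
a\mu/q\geq\lceil c\mu\rceil-1\quad\text{for }\mu=0,1,\ldots,d.
\end{equation}
The monomials $x^\beta$ with $0\leq\beta_i<q$ form a basis of $R$ over its subring of $q$-th powers. Write $F^a=\sum_\beta G_\beta^q\,x^\beta$, and let $J$ be generated by the $G_\beta$. Each nonzero $G_\beta$ is a form of degree $(ad-|\beta|)/q\leq cd$, which gives (2).

The same monomials form a basis for any localization of $R$. In $R$ or in a localization, an element $\sum_\beta H_\beta^qx^\beta$ lies in a Frobenius power $\mathfrak a^{[q]}$ if and only if every $H_\beta$ lies in $\mathfrak a$. If $cr\leq1$, then $ar\leq q$. So $F^a\in J^{[q]}$ implies $F^q\in(J^r)^{[q]}$, and therefore $F\in J^r$. This is (1).

In the situation of (3), let $P$ be the ideal of $W$. By \eqref{eq:q} we have $a\ord_WF\geq(j+h-1)q$. As $PR_P$ has $h$ generators, the pigeonhole principle gives
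$$F^a\in P^{(j+h-1)q}R_P\subseteq(P^jR_P)^{[q]}.$$
Hence every $G_\beta$ lies in $P^jR_P\cap R=P^{(j)}$.
\end{proof}

\section{A General Statement for Fat Ideals}\label{sec:main}

Both of our theorems come from the following criterion.

\begin{prop}\label{prop:key}
Let $I=\bigcap_iP_i^{(m_i)}$ be a fat ideal with big-height $e$. Let $F\neq0$ be a form of degree $d\geq1$ with $\ord_{Z_i}F\geq d-\lambda_i$ for all $i$. Let $(b,g)$ be admissible, put $c=bg/d$, and suppose that
$$b\,(g-m_i+1-c\lambda_i)>e\quad\text{for all } i.$$
Then $F\in(I_{\leq g})^r$ for every positive integer $r$ with $rbg\leq d$.
\end{prop}

\begin{proof}
Let $J$ be the ideal given by Proposition~\ref{prop:root}. It is generated by forms of degree at most $bg$, and $F\in J^r$. For any sequence $\ibar$ of length $b$, Lemma~\ref{lem:join} and the hypothesis give
$$c\ord_{W_\ibar}F\geq\sum_{\nu=1}^b(g-c\lambda_{i_\nu})>e+\sum_{\nu=1}^b(m_{i_\nu}-1).$$
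The codimension of $W_\ibar$ is at most $e$. So by Proposition~\ref{prop:root}(3), every element of $J$ has order at least $1+\sum_\nu(m_{i_\nu}-1)$ along $W_\ibar$. Proposition~\ref{prop:polar} now shows that the generators of $J$ lie in $I_{\leq g}$.
\end{proof}

The containment we want determines $g$. The next lemma chooses $b$.

\begin{lemma}\label{lem:num}
Let $m,t,s,d$ be positive integers and let $\theta\geq2$ be real, with $d\geq s\geq t(m-1+\theta)$. Put
$$\lambda=d-s,\qquad k=\lfloor\lambda/t\rfloor+1,\qquad g=k+m-1,\qquad\tau=k+s/t.$$
\begin{enumerate}
\item We have $d-tg\geq s-tm$, $\ \tau\geq g+\theta$ and $\lambda/d<k/\tau$.
\item Let $b=\lceil\theta/(2g)\rceil$ and $c=bg/d$. Then $tbg\leq d$, either $b=1$ or $bg<\theta$, and
$$b(k-c\lambda)>\frac{k\theta}{4g}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $t(k-1)\leq\lambda<tk$. The first of these inequalities gives $d-tg\geq s-tm$. The second gives
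$$\frac\lambda d=\frac{\lambda}{\lambda+s}<\frac{tk}{tk+s}=\frac k\tau.$$
The bound on $\tau$ restates the hypothesis on $s$. This proves (1).

For (2), put $w=bg$, so that $\theta/2\leq w<\theta/2+g$. By (1),
$$d/t\geq g+s/t-m\geq g+\theta-1\geq g+\theta/2>w.$$
If $b\geq2$, then $g<\theta/2$ and hence $w<\theta$. Finally, the numbers $w$ and $g+\theta-w$ are both at least $\theta/2$, so
$$w(g+\theta-w)\geq\frac\theta2\Big(g+\frac\theta2\Big)\geq\frac\theta4(g+\theta).$$
Using (1) again, we conclude that
\[b(k-c\lambda)>bk\Big(1-\frac{w}{g+\theta}\Big)=\frac kg\cdot\frac{w(g+\theta-w)}{g+\theta}\geq\frac{k\theta}{4g}.\qedhere\]
\end{proof}

\begin{thm}\label{thm:main}
Let $I$ be a fat ideal with big-height $e$, and suppose that $\chr\field=0$ or $\chr\field\geq4e$. Then for all $r\geq1$ and $s\geq4er$ we have
$$I^{(s)}\subseteq\mm^{s-r}I^r.$$
More precisely, every form of degree $d$ in $I^{(s)}$ lies in $(I_{\leq g})^r$, where $g=\lfloor(d-s)/r\rfloor+1$.
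\end{thm}

\begin{proof}
Let $0\neq F\in I^{(s)}$ be a form of degree $d$, so that $d\geq s$. Apply Lemma~\ref{lem:num} with $m=1$, $t=r$ and $\theta=4e$. Then $k=g$, the pair $(b,g)$ is admissible, $rbg\leq d$, and
\begin{equation}\label{eq:b}
b(g-c\lambda)>e.
\end{equation}
Since $\ord_{Z_i}F\geq sm_i$, we may take $\lambda_i=d-sm_i=\lambda-s(m_i-1)$. Then
$$g-m_i+1-c\lambda_i=(g-c\lambda)+(m_i-1)(cs-1).$$
By \eqref{eq:b},
$$cs=bg-c\lambda>(b-1)g+e/b\geq1.$$
Thus $g-m_i+1-c\lambda_i\geq g-c\lambda$, and \eqref{eq:b} gives the hypothesis of Proposition~\ref{prop:key}. Hence $F\in(I_{\leq g})^r$.

This ideal is generated in degrees at most $rg$, so $F\in\mm^{d-rg}I^r$. By Lemma~\ref{lem:num}(1), $d-rg\geq s-r$.
\end{proof}

We now turn to regular powers of symbolic powers.

\begin{thm}\label{thm:general}
Let $I$ be a homogeneous radical ideal with big-height $e$, and let $m,t\geq1$. Suppose that either
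\begin{enumerate}
\item $\theta=e(e+1)$, or
\item $\theta=2e(1+\sqrt m\,)$, and $\chr\field=0$ or $\chr\field\geq\theta$.
\end{enumerate}
Then for all $s\geq t(m-1+\theta)$ we have
$$I^{(s)}\subseteq\mm^{s-tm}(I^{(m)})^t.$$
\end{thm}

\begin{proof}
Assume first that $I$ contains no nonzero linear form. Let $0\neq F\in I^{(s)}$ be a form of degree $d$, and define $\lambda,k,g,\tau$ as in Lemma~\ref{lem:num}. We apply Proposition~\ref{prop:key} to the fat ideal $I^{(m)}$, with $m_i=m$ and $\lambda_i=\lambda$. Since $d-tg\geq s-tm$, it is enough to find $b$ such that $(b,g)$ is admissible, $tbg\leq d$, and $b(k-c\lambda)>e$, where $c=bg/d$. Lemma~\ref{lem:nondeg} gives $s\leq e\lambda<etk$, and therefore
\begin{equation}\label{eq:k}
\tau<(e+1)k\qquad\text{and}\qquad k>\theta/e.
\end{equation}

In case (1), take $b=1$. Then $tg\leq d$ because $s\geq tm$. By Lemma~\ref{lem:num}(1) and \eqref{eq:k},
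$$k-c\lambda>\frac{k(\tau-g)}{\tau}>\frac{\theta}{e+1}=e.$$
In case (2), take $b$ as in Lemma~\ref{lem:num}(2). By \eqref{eq:k},
$$\frac{4eg}{k}=4e+\frac{4e(m-1)}{k}\leq4e+\frac{4e^2(m-1)}{\theta}=4e+2e(\sqrt m-1)=\theta.$$
Hence $b(k-c\lambda)>k\theta/(4g)\geq e$, as required.

We handle the remaining ideals by induction on $e$. After a change of coordinates, $x_n\in I$. If $e=1$, then $I=(x_n)$ and the claim is clear. Otherwise $I=(x_n)+I'R$, where $I'\subset\field[x_0,\ldots,x_{n-1}]$ is radical with big-height $e-1$. Expanding in powers of $x_n$ and comparing orders of vanishing shows that
$$I^{(s)}=\sum_{j=0}^sx_n^j\,I'^{\,(s-j)}R.$$
A summand with $j\geq tm$ lies in $x_n^{tm}\mm^{s-tm}\subseteq\mm^{s-tm}(I^{(m)})^t$.

If $j<tm$, write $j=ta+\rho$ with $0\leq a<m$ and $0\leq\rho<t$, and put $m'=m-a$. Let $\theta'$ be the value of $\theta$, in the same case, for $e-1$ and $m'$. Then $\theta'\leq\theta-1$, so
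$$s-j\geq t(m-1+\theta)-t(a+1)\geq t(m'-1+\theta').$$
By induction, $I'^{\,(s-j)}\subseteq\mm^{s-j-tm'}(I'^{\,(m')})^t$. Since $x_n^aI'^{\,(m')}\subseteq I^{(m)}$, we obtain
\[x_n^jI'^{\,(s-j)}\subseteq\mm^{\rho+s-j-tm'}\big(x_n^aI'^{\,(m')}\big)^t\subseteq\mm^{s-tm}(I^{(m)})^t.\qedhere\]
\end{proof}

The next two examples show that, without our hypotheses on the ideal and on perfectness of the field, no lower bound on $s/r$ in terms of $e$ gives $I^{(s)}\subseteq\mm^{s-r}I^r$.

\begin{ex}
For $s\geq2$, let $I=(x_1^2,\;x_1x_2,\;x_0^{s-1}x_1-x_2^s)\subset\field[\PP^2]$. This is the ideal of maximal minors of
$$\begin{pmatrix}x_2&x_1&0\\x_0^{s-1}&x_2^{s-1}&x_1\end{pmatrix},$$
so it is primary to $(x_1,x_2)$. In the chart $x_0=1$ it is generated by $f=x_1-x_2^s$ and $x_2^{s+1}$. Every term in the expansion of $(f+x_2^s)^{s+1}$ lies in $(f,x_2^{s+1})^s$, and hence $x_1^{s+1}\in I^{(s)}$. But $\mm^{s-r}I^r$ has no nonzero forms of degree less than $s+r$. So $I^{(s)}\not\subseteq\mm^{s-r}I^r$ for $2\leq r\leq s$.
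\end{ex}

\begin{ex}\label{ex:imperfect}
Let $\field=\mathbb F_2(u,v)$, and let $P\subset\field[\PP^3]$ be the prime ideal of the closed point $[1:\sqrt u:\sqrt v:\sqrt{uv}\,]$. It contains no nonzero linear form. The quadric $F=x_3^2+vx_1^2+ux_2^2+uvx_0^2$ satisfies
$$x_0^2F=(x_0x_3+x_1x_2)^2+(x_1^2+ux_0^2)(x_2^2+vx_0^2)\in P^2,$$
an identity of the kind used by Eisenbud and Mazur \cite{EM}. So for even $s$, the form $F^{s/2}$ has degree $s$ and lies in $P^{(s)}$. Thus $P^{(s)}\not\subseteq\mm^{s-r}P^r$ for $1\leq r\leq s$.
\end{ex}

\section{The Conjectures in Small Codimension}\label{sec:cor}

For simplicity we take $\chr\field=0$ in this section. When the big-height is small compared with $n$, our theorems give the containments of Section~\ref{sec:conj} exactly as they are written there.

\begin{cor}\label{cor:codim}
Let $I\subset\field[\PP^n]$ be a fat ideal with big-height $e$.
\begin{enumerate}
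\item If $n\geq4e$, then $I^{(rn)}\subseteq\mm^{r(n-1)}I^r$ for all $r\geq1$.
\item If $n\geq8e-1$, then $I^{(rn-n+1)}\subseteq\mm^{(r-1)(n-1)}I^r$ for all $r\geq1$.
\item If $I$ is radical and $n\geq\min\{e(e+1),\,2e(1+\sqrt m\,)\}$, then $I^{(t(m+n-1))}\subseteq\mm^{t(n-1)}(I^{(m)})^t$ for all $t\geq1$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem~\ref{thm:main} with $s=rn$, and (3) is Theorem~\ref{thm:general} with $s=t(m+n-1)$. Part (2) is trivial for $r=1$. For $r\geq2$, put $s=rn-n+1$. Then $s-4er\geq(4e-1)(r-2)\geq0$, so Theorem~\ref{thm:main} applies.
\end{proof}

Points have big-height $n$, but it is enough for their linear span to be small. In particular, every finite set of reduced points satisfies Conjecture~\ref{conj:1} after a linear embedding in a projective space of four times the dimension.

\begin{cor}
Let $N\geq1$, and let $I\subset\field[\PP^n]$ be the radical ideal of a finite set of points lying in a linear subspace $\PP^N$. If $n\geq4N$, then $I^{(rn)}\subseteq\mm^{r(n-1)}I^r$ for all $r\geq1$.
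\end{cor}

\begin{proof}
We may assume that the subspace is defined by $L=(x_{N+1},\ldots,x_n)$. Let $I'\subset\field[x_0,\ldots,x_N]$ be the ideal of the points in $\PP^N$. As in the proof of Theorem~\ref{thm:general},
$$I^{(rn)}=\sum_{j=0}^{rn}L^jI'^{\,(rn-j)}.$$
A summand with $j\geq r$ lies in $\mm^{rn-r}L^r$. If $j<r$, then $rn-j\geq4N(r-j)$, so Theorem~\ref{thm:main} gives $I'^{\,(rn-j)}\subseteq\mm^{rn-r}I'^{\,r-j}$. Both $L$ and $I'$ are contained in $I$, and the result follows.
\end{proof}

Chudnovsky's inequality \cite{HS} can be read as follows. If a form of degree $d$ vanishes to order $s$ on a finite set $Z\subset\PP^n$, then some nonzero form of degree at most $n(d-s)/s+1$ vanishes on $Z$. It gives no control over where else that form vanishes. At the cost of the factor $4$, we can make it avoid any point which the original form avoids.

\begin{cor}\label{cor:base}
Let $Z\subsetneq\PP^n$ be a nonempty closed set whose components have codimension at most $e$. Let $F$ be a form of degree $d$ which vanishes to order at least $s\geq1$ along $Z$. For every point $y$ with $F(y)\neq0$, there is a form $G$ which vanishes on $Z$, does not vanish at $y$, and satisfies
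$$\deg G\leq\frac{4e(d-s)}{s}+1.$$
\end{cor}

\begin{proof}
Let $I$ be the radical ideal of $Z$. Apply Theorem~\ref{thm:main} to $F^{4e}\in I^{(4es)}$ with $r=s$. It gives $F^{4e}\in I_{\leq g}$ for $g=\lfloor4e(d-s)/s\rfloor+1$. So some generator of $I_{\leq g}$ is nonzero at $y$.
\end{proof}

\begin{rem}
Let $F$ be a product of $d\geq e$ general linear forms, and let $Z$ be the star configuration where $e$ of them vanish. Then $s=e$, and the least degree of a nonzero form vanishing on $Z$ is $d-e+1=e(d-s)/s+1$ (see \cite{BH}). So the best constant in Corollary~\ref{cor:base}, like the best constant in Theorem~\ref{thm:main}, lies between $1$ and $4$. The Harbourne-Huneke conjecture predicts the value $1$.
\end{rem}

\end{document}
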